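\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\oo}{\tilde{\omega}}
\newcommand{\os}{\tilde{\sigma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[2-weakly amenable Beurling algebras]
{A characterization of 2-weakly amenable commutative Beurling algebras}
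\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 43A20, 47B47.}
\keywords{locally compact abelian groups, Beurling algebras, derivations, iterated duals, 2-weak amenability, Dales--Lau conjecture}

\begin{document}

\begin{abstract}
Let $\om$ be an arbitrary weight on a locally compact abelian group $G$. We find a condition on $\om$ which is necessary and sufficient for the Beurling algebra $L^1_\om(G)$ to be 2-weakly amenable, and we show that it also characterizes $2n$-weak amenability for each $n$. We use it to disprove a conjecture of Dales and Lau: every weight whose algebra is not weakly amenable can be enlarged, by an arbitrarily slowly growing factor, to a weight whose algebra is not 2-weakly amenable. We also show that the weight $e^{|t|}$ on $\R^d$ or $\Z^d$ gives a 2-weakly amenable algebra only when $d=1$.
\end{abstract}

\maketitle

A Banach algebra $A$ is called {\it $n$-weakly amenable} when every bounded derivation from $A$ into its $n$-th dual $A^{(n)}$ is inner; for $n=1$ one speaks of {\it weak amenability}. The latter notion is due to Bade, Curtis and Dales \cite{BCD}, and the former to Dales, Ghahramani and Gr{\o}nb{\ae}k \cite{DGG}. For commutative algebras, weak amenability implies $n$-weak amenability for every $n$ \cite[Theorem 1.5]{BCD} and is equivalent to it for odd $n$. Thus only the even duals can lead to new properties.

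Weak amenability of the Beurling algebra $L^1_\om(G)$ on a locally compact abelian group $G$ is completely understood. Write $V(G)$ for the space of continuous homomorphisms from $G$ into $\R$. Following the work of Gr{\o}nb{\ae}k \cite{G} on discrete groups and a sufficient condition of Samei \cite{S}, Zhang proved that $L^1_\om(G)$ fails to be weakly amenable exactly when some non-zero $\phi\in V(G)$ satisfies $|\phi(t)|\leq \om(t)\om(-t)$ on $G$ \cite[Theorems 3.1 and 3.5]{Z}.

Less is known about 2-weak amenability. Dales and Lau conjectured in \cite{DL} that $L^1_\om(G)$ has this property whenever
$$\om\geq 1 \quad\text{and}\quad \inf_{n\in\N}\frac{\om(nt)}{n}=0 \quad (t\in G), \eqno{(*)}$$
and they proved this for almost invariant weights. Later results are phrased in terms of $\widehat\om(t)=\limsup_{s\to\infty}\om(s+t)/\om(s)$. Ghahramani and Zabandan \cite{GZ} verified the conjecture when $\widehat\om$ is bounded. Samei proved a general vanishing theorem for derivations of $L^1_\om(G)$ \cite[Theorem 4.5]{S}, and went on to show that, for $\om\geq1$ with $\widehat\om$ bounded, 2-weak amenability is equivalent to the absence of non-zero continuous point derivations at the augmentation character \cite[Theorem 6.4]{S}. Zhang \cite[Theorem 4.1]{Z} showed that it is sufficient to have a constant $m$ with
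$$\liminf_{n\to\infty}\frac{\om(nt)\widehat\om(-nt)}{n}\leq m \quad (t\in G), \eqno{(**)}$$
and he listed the determination of the 2-weakly amenable Beurling algebras as an open problem \cite[Section 5]{Z}.

The purpose of this paper is to solve that problem for all abelian $G$, with no restriction on the weight, and to settle the conjecture. We replace $\widehat\om$ by the {\it hull} $\cH(\om)$, which consists of all pointwise limits of the functions $t\mapsto\om(s+t)/\om(s)$. For $\sg$-compact $G$ our criterion (Theorem \ref{T:main}) reads as follows: {\it $L^1_\om(G)$ is $2$-weakly amenable if and only if there is a single $f\in l^1_\om(G)$ such that}
$$\sum_{t\in G}|f(t)\phi(t)|\rho(t)=\infty \qquad (0\neq\phi\in V(G),\ \rho\in\cH(\om)).$$
A localized form of this condition works for every $G$. Moreover, 2-weak amenability is equivalent to $2n$-weak amenability for each $n$. Together with Zhang's theorem, this describes the $n$-weakly amenable commutative Beurling algebras for all $n\geq 1$. We do not consider non-abelian groups.

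In Section \ref{S:additive}, we pass from derivations to additive maps, by the method of \cite{G} and \cite{Z}, and note that Samei's vanishing theorem has a converse. In Section \ref{S:even}, we determine when the derivations from $L^1_\om(G)$ into the even duals of a weighted $L^1$-space vanish. Section \ref{S:2wa} specializes this to 2-weak amenability and recovers the sufficiency of $(**)$.

In Section \ref{S:DL}, we show that the conjecture of Dales and Lau is false. We first give an explicit symmetric counterexample on $\Z$, of growth $O(\sqrt{|n|\log|n|})$. We then prove that if $L^1_{\om_-}(G)$ is not weakly amenable, and $\om_+\geq\om_-$ is any weight with $\om_+/\om_-$ unbounded, then some weight between $\om_-$ and $\om_+$ gives an algebra which is not 2-weakly amenable (Theorem \ref{T:between}). Consequently the conjecture fails on every group with $V(G)\neq\{0\}$. On $\Z$ or $\R$, the bound $\om(t)=O(|t|^\alpha)$ forces 2-weak amenability precisely for $\alpha\leq 1/2$, whereas the conjecture predicts this for all $\alpha<1$.

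Section \ref{S:cg} concerns compactly generated groups. We treat radial weights, including the exponential weights of degree one, which are not covered by \cite[Theorem 7.2]{S}. We finish with two examples which show that, unlike in Zhang's theorem on weak amenability, the obstruction need not be an inequality involving one homomorphism and one member of the hull.

\section{Preliminaries}

Throughout, $G$ is a locally compact abelian group, written additively, and all modules are symmetric. We write $\cZ^1(A,X)$ for the space of bounded derivations from $A$ into $X$. A {\it weight} is a continuous function $\om\colon G\to(0,\infty)$ with $\om(0)=1$ and $\om(s+t)\leq\om(s)\om(t)$; we do not assume that $\om\geq1$. We put $\oo(t)=\om(-t)$ and call $\om$ {\it symmetric} if $\oo=\om$. For a positive continuous function $\sg$, the spaces $L^1_\sg(G)$, $l^1_\sg(G)$ and $M_\sg(G)$ consist of those $f$ for which $\sg f$ lies in $L^1(G)$, $l^1(G)$ and $M(G)$, respectively, and $\|f\|_\sg$ is the norm of $\sg f$. The compactly supported continuous functions are denoted by $C_{00}(G)$.

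Let $X$ be a Banach $L^1_\om(G)$-module, and let $X_e$ be the closed linear span of $L^1_\om(G)X$. We use the following standard consequences of the existence of a bounded approximate identity (see \cite[Chapter 7]{DL}). The rule $\mu(fx)=(\mu*f)x$ makes $X_e$ a unital Banach $M_\om(G)$-module. In particular, $\|\delta_tx\|\leq M\om(t)\|x\|$ on $X_e$ for some constant $M$. For $x\in X_e$ the map $t\mapsto\delta_tx$ is norm continuous, and $fx=\int_Gf(t)\delta_tx\,dt$ for $f\in L^1_\om(G)$.

A function $\sg\colon G\to(0,\infty)$ is {\it $\om$-moderate} if $\sg(s+t)\leq\sg(s)\om(t)$ for all $s,t\in G$. Its normalized translates $\sg_s(t)=\sg(s+t)/\sg(s)$ then satisfy
\begin{equation}\label{E:mod}
1/\om(-t)\leq\sg_s(t)\leq\om(t) \qquad (s,t\in G).
\end{equation}
Hence $\sg$ is continuous. Under convolution, $L^1_\sg(G)$ is a Banach $M_\om(G)$-module and an essential $L^1_\om(G)$-module. Each iterated dual $Y$ of $L^1_\sg(G)$ is then an $M_\om(G)$-module, and on $Y_e$ this action agrees with the one described above.

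\begin{defn}
Let $\sg$ be $\om$-moderate. The {\it hull} $\cH(\sg)$ is the closure of $\{\sg_s\mid s\in G\}$ in the topology of pointwise convergence, and $\cK(\sg)$ is its closed convex hull in the same topology.
\end{defn}

Both sets are compact by \eqref{E:mod}. By the Hahn--Banach theorem, a pointwise average of members of $\cK(\sg)$ with respect to a probability measure lies in $\cK(\sg)$.

Each $t\in G$ defines a linear functional $\hat t$ on the real vector space $V(G)$ by $\hat t(\phi)=\phi(t)$.

\begin{lem}\label{L:hom}
Let $E\subseteq G$, and let $\lambda$ be a linear functional on the real linear span of $\{\hat t\mid t\in E\}$. Then there is $\phi\in V(G)$ with $\phi(t)=\lambda(\hat t)$ for all $t\in E$.
\end{lem}

\begin{proof}
Extend $\lambda$ linearly to the algebraic dual of $V(G)$, and put $\phi(t)=\lambda(\hat t)$ for all $t\in G$. Then $\phi$ is additive. By \cite[Theorem 24.30]{HR}, $G\cong\R^k\times G_1$, where $G_1$ has a compact open subgroup $K$. Every member of $V(G)$ is linear on $\R^k$ and zero on $K$, and so the same is true of $\phi$. Thus $\phi$ is continuous on the open subgroup $\R^k\times K$, and hence on $G$.
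\end{proof}

\section{Derivations and additive maps}\label{S:additive}

The next lemma is a version, for arbitrary modules, of the passage from a derivation $D$ to the map $t\mapsto\delta_{-t}D(\delta_t)$ in \cite[Theorem 3.1]{Z}.

\begin{lem}\label{L:additive}
Let $\om$ be a weight on $G$, and let $X$ be a Banach $L^1_\om(G)$-module. Then $\cZ^1(L^1_\om(G),X)\neq\{0\}$ if and only if there are a non-zero additive map $b\colon G\to X_e$ and $C>0$ such that
\begin{equation}\label{E:b}
\|\delta_tb(t)\|\leq C\om(t)\qquad(t\in G).
\end{equation}
Every such map is norm continuous.
\end{lem}

\begin{proof}
Let $b$ be such a map. Since $\|b(t)\|\leq MC\om(t)\om(-t)$, it is bounded by some $R$ on a neighborhood $U$ of $0$. If $nt\in U$, then $\|b(t)\|\leq R/n$. Hence $b$ is continuous. The Bochner integral $D(f)=\int_Gf(t)\delta_tb(t)\,dt$ therefore defines a non-zero bounded operator, and
$$D(f*g)=\int_G\int_Gf(s)g(t)\delta_{s+t}[b(s)+b(t)]\,ds\,dt=gD(f)+fD(g).$$

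Conversely, let $D$ be a bounded derivation. Products span a dense subspace of $L^1_\om(G)$, so $D$ takes values in $X_e$. For $f\in L^1_\om(G)$, put
$$b_f(t)=\delta_{-t}D(\delta_t*f)-D(f).$$
This map satisfies \eqref{E:b}. The derivation identity gives $b_{f*g}(t)=fb_g(t)$. Hence $b_{\delta_s*f}(t)=\delta_sb_f(t)$ whenever $f$ is a product, and so for all $f$. It follows that
$$b_f(s+t)=\delta_{-s}b_{\delta_s*f}(t)+b_f(s)=b_f(t)+b_f(s).$$
Suppose that every $b_f$ is zero. Then $D(\delta_t*f)=\delta_tD(f)$, and integration against $g$ gives $D(g*f)=gD(f)$. Thus $fD(g)=0$ for all $f$ and $g$. So $D$ vanishes on products, and $D=0$.
\end{proof}

In the following proposition, (iii)$\Rightarrow$(i) is \cite[Theorem 4.5]{S}. The case $\sg=\om$ amounts to Zhang's characterization of weak amenability, and the proof adapts his argument.

\begin{prop}\label{P:converse}
Let $\sg\leq\om$ be weights on $G$. Then the following are equivalent:\\
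{\rm (i)} $\cZ^1(L^1_\om(G),X)=\{0\}$ for every Banach $L^1_\sg(G)$-module $X$;\\
{\rm (ii)} no non-zero $\phi\in V(G)$ satisfies $|\phi|\leq\om\os$;\\
{\rm (iii)} $L^1_{\om\os}(G)$ has no non-zero continuous point derivation at the augmentation character $f\mapsto\int_Gf$.
\end{prop}

\begin{proof}
Note that $\om\os\geq\sg\os\geq1$. Lemma \ref{L:additive}, applied to the weight $\om\os$ and the module $\C$, shows that (ii) and (iii) are equivalent.

If (i) fails, then the map $b$ from Lemma \ref{L:additive} satisfies $\|b(t)\|\leq MC\sg(-t)\om(t)$, because $X_e$ is an essential $L^1_\sg(G)$-module. Composing $b$ with a suitable real-linear functional, we see that (ii) fails.

Conversely, let $0\neq\phi\in V(G)$ satisfy $|\phi|\leq\om\os$. The function $1/\os$ is $\sg$-moderate, so $X=L^1_{1/\os}(G)$ is an essential $L^1_\sg(G)$-module. For $0\neq g\in C_{00}(G)$ we have $\|\delta_t*g\|_{1/\os}\leq\|g\|_\sg/\sg(-t)$. Hence $b(t)=\phi(t)g$ satisfies \eqref{E:b}, and (i) fails.
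\end{proof}

\section{The space of derivations into even duals}\label{S:even}

Proposition \ref{P:converse} treats all modules of a given growth at once. For a particular module we need a finer invariant. In this section, we fix a weight $\om$ and an $\om$-moderate function $\sg$, and we put $X=L^1_\sg(G)$.

\begin{defn}
Let $u\in G$. A finitely supported function $a\colon G\to[0,\infty)$ {\it dominates} $u$ if
\begin{equation}\label{E:dom}
|\phi(u)|\sg(s)\leq\sum_{t\in G}a(t)|\phi(t)|\sg(s+t)\qquad(s\in G,\ \phi\in V(G)).
\end{equation}
We let $\kappa(u)$ be the infimum of $\|a\|_\om$ over all such $a$.
\end{defn}

By \eqref{E:mod}, $\om(-u)\delta_u$ dominates $u$, so $\kappa(u)$ is finite. Dividing \eqref{E:dom} by $\sg(s)$ and taking convex combinations and limits, we get
\begin{equation}\label{E:domK}
|\phi(u)|\leq\sum_{t\in G}a(t)|\phi(t)|\rho(t)\qquad(\rho\in\cK(\sg),\ \phi\in V(G)).
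\end{equation}
We first show that domination gives an inequality in every even dual of $X$.

\begin{lem}\label{L:transfer}
Let $a$ dominate $u$, let $n\in\N$, and let $b\colon G\to X^{(2n)}$ be continuous and additive. Then $\|b(u)\|\leq\sum_ta(t)\|\delta_tb(t)\|$.
\end{lem}

\begin{proof}
Put $F=\{u\}\cup\supp a$. Choose $e_1,\dots,e_d\in F$ such that $\hat e_1,\dots,\hat e_d$ is a basis for the span of $\{\hat t\mid t\in F\}$, and write $\hat t=\sum_kc_k(t)\hat e_k$ with $c_k(t)\in\R$. The composition of $b$ with any continuous real-linear functional belongs to $V(G)$. Hence
\begin{equation}\label{E:coord}
b(t)=\sum_kc_k(t)b(e_k)\qquad(t\in F).
\end{equation}
By linear independence, each $\xi\in\R^d$ equals $(\phi(e_1),\dots,\phi(e_d))$ for some $\phi\in V(G)$. Thus \eqref{E:dom} says that
$$\Big|\sum_kc_k(u)\xi_k\Big|\sg(s)\leq\sum_{t\in F}a(t)\Big|\sum_kc_k(t)\xi_k\Big|\sg(s+t)\qquad(s\in G,\ \xi\in\R^d).$$
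This remains true for $\xi\in\C^d$, since $|z|=\frac14\int_0^{2\pi}|\mathrm{Re}(e^{iy}z)|\,dy$. Given $x=(x_1,\dots,x_d)\in X^d$, we take $\xi_k=x_k(s)$ and integrate over $s$ to obtain
\begin{equation}\label{E:vector}
\Big\|\sum_kc_k(u)x_k\Big\|\leq\sum_{t\in F}a(t)\Big\|\delta_t\sum_kc_k(t)x_k\Big\|.
\end{equation}
This has the form $\|Rx\|\leq\|Wx\|$ for bounded operators $R\colon X^d\to X$ and $W\colon X^d\to l^1(F,X)$. Write $W=JW_0$, where $J$ is the inclusion of the closure of the range of $W$. Then $R=QW_0$ for a contraction $Q$. Since $J^{**}$ is an isometry,
$$\|R^{**}x\|\leq\|W_0^{**}x\|=\|W^{**}x\|\qquad(x\in(X^{**})^d).$$
As $l^1(F,X)^{**}=l^1(F,X^{**})$ isometrically, this is \eqref{E:vector} for $X^{**}$. By induction, \eqref{E:vector} holds in $X^{(2n)}$. Now take $x_k=b(e_k)$ and use \eqref{E:coord}.
\end{proof}

When $\kappa(u)>0$, the next lemma provides the material from which we shall build a derivation.

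\begin{lem}\label{L:separation}
Let $0<\ep<\kappa(u)$, and let $F\subseteq G$ be finite and non-empty. Then there are finitely many $s_i\in G$, $\phi_i\in V(G)$ and $\lambda_i\geq0$ such that $\phi_i(u)=1$, $\sum_i\lambda_i=1$, and
$$\sum_i\lambda_i|\phi_i(t)|\sg_{s_i}(t)\leq\om(t)/\ep\qquad(t\in F).$$
\end{lem}

\begin{proof}
Let $\mathcal{P}\subseteq\R^F$ be the convex hull of the restrictions to $F$ of the functions $|\phi|\sg_s$, where $s\in G$ and $\phi(u)=1$. It is non-empty, since otherwise $0$ would dominate $u$. Suppose that $\mathcal{P}$ misses the open convex set $\mathcal{O}=\{y\in\R^F\mid y(t)<\om(t)/\ep \text{ for all } t\in F\}$. Then there is a non-zero $a\in\R^F$ with
$$\sum_{t\in F}a(t)y(t)\leq\sum_{t\in F}a(t)p(t)\qquad(y\in\mathcal{O},\ p\in\mathcal{P}).$$
The left side is bounded above on $\mathcal{O}$, so $a\geq0$. We rescale so that $\|a\|_\om=\ep$. The supremum of the left side is then $1$, and so $a$ dominates $u$. This contradicts $\ep<\kappa(u)$.
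\end{proof}

\begin{thm}\label{T:even}
Let $\om$ be a weight on $G$, let $\sg$ be $\om$-moderate, and let $X=L^1_\sg(G)$. Then the following are equivalent:\\
{\rm (i)} $\cZ^1(L^1_\om(G),X^{**})=\{0\}$;\\
{\rm (ii)} $\cZ^1(L^1_\om(G),X^{(2n)})=\{0\}$ for every $n\in\N$;\\
{\rm (iii)} $\kappa(u)=0$ for every $u\in G$;\\
{\rm (iv)} for every $u\in G$, there is $f\in l^1_\om(G)$ such that $\sum_t|f(t)\phi(t)|\rho(t)=\infty$ for all $\rho\in\cH(\sg)$ and all $\phi\in V(G)$ with $\phi(u)\neq0$.

If $V(G)$ is finite-dimensional, with unit sphere $S$ in some norm, then these are also equivalent to:\\
{\rm (v)} there is no Radon probability measure $\mu$ on $S\times\cH(\sg)$ with
$$\sup_{t\in G}\frac1{\om(t)}\int|\phi(t)|\rho(t)\,d\mu(\phi,\rho)<\infty.$$
In {\rm (iv)} and {\rm (v)}, one may replace $\cH(\sg)$ by $\cK(\sg)$.
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(ii). Let $b\colon G\to(X^{(2n)})_e$ be additive and satisfy \eqref{E:b}. It is continuous, and Lemma \ref{L:transfer} gives $\|b(u)\|\leq C\kappa(u)=0$ for all $u$. So (ii) follows from Lemma \ref{L:additive}.

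(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). Suppose that $0<\ep<\kappa(u)$. Fix a non-zero $g\geq0$ in $C_{00}(G)$. For each non-empty finite $F\subseteq G$, take $s_i,\phi_i,\lambda_i$ from Lemma \ref{L:separation} and define an additive map $b_F\colon G\to X$ by
$$b_F(t)=\sum_i\frac{\lambda_i\phi_i(t)}{\sg(s_i)}\,\delta_{s_i}*g.$$
Since $\|\delta_r*g\|_\sg\leq\sg(r)\|g\|_\om$ for all $r\in G$, we have
$$\|\delta_t*b_F(t)\|_\sg\leq\|g\|_\om\,\om(t)/\ep\qquad(t\in F).$$
In particular, for fixed $t$, the vectors $b_F(t)$ with $F\ni t$ form a bounded set. Take an ultrafilter on the finite subsets of $G$ which contains $\{F\mid t\in F\}$ for every $t$, and let $b_0(t)\in X^{**}$ be the weak$^*$ limit of $b_F(t)$ along it. Then $b_0$ is additive. Each element of $M_\om(G)$ acts weak$^*$ continuously on $X^{**}$, so $b_0$ satisfies \eqref{E:b}. Hence $b(t)=gb_0(t)$ is an additive map into $(X^{**})_e$ which satisfies \eqref{E:b}. Finally, regard $\sg$ as an element of $X^*$. From $\phi_i(u)=1$ and \eqref{E:mod}, we get
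$$\la b(u),\sg\ra=\lim_F\sum_i\lambda_i\int_G(g*g)(r)\sg_{s_i}(r)\,dr\geq\int_G\frac{(g*g)(r)}{\om(-r)}\,dr>0.$$
Thus $b\neq0$, and (i) fails by Lemma \ref{L:additive}.

(iii)$\Rightarrow$(iv), with $\cK(\sg)$. Choose $a_k$ dominating $u$ with $\|a_k\|_\om\leq2^{-k}$, and put $f=\sum_ka_k$. By \eqref{E:domK}, each $a_k$ contributes at least $|\phi(u)|$ to the series.

(iv)$\Rightarrow$(iii). Suppose that $0<\ep<\kappa(u)$ and that $f$ is as in (iv) for this $u$. We may assume that $f\geq0$ and $\|f\|_\om\leq\ep$. Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $E=\{t\mid f(t)>0\}$. The restriction of $f$ to $F_j$ does not dominate $u$. So there are $s_j\in G$ and $\phi_j\in V(G)$ with
$$\phi_j(u)=1\quad\text{and}\quad\sum_{t\in F_j}f(t)|\phi_j(t)|\sg_{s_j}(t)<1.$$
For $t\in E$ and large $j$, \eqref{E:mod} gives $|\phi_j(t)|\leq\om(-t)/f(t)$. We take limits along a free ultrafilter on $\N$. Then $\sg_{s_j}$ tends to some $\rho\in\cH(\sg)$, and $z\mapsto\lim_jz(\phi_j)$ is a linear functional on the span of $\{\hat t\mid t\in E\cup\{u\}\}$. By Lemma \ref{L:hom}, there is $\phi\in V(G)$ with $\phi(t)=\lim_j\phi_j(t)$ on $E\cup\{u\}$. Now $\phi(u)=1$ and $\sum_tf(t)|\phi(t)|\rho(t)\leq1$, a contradiction.

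For the rest of the proof, $V(G)$ is finite-dimensional.

(iii)$\Rightarrow$(v), with $\cK(\sg)$. Suppose that $\mu$ is a Radon probability measure on $S\times\cK(\sg)$ for which the supremum is a finite number $C$. Integrating \eqref{E:domK}, we obtain $\int|\phi(u)|\,d\mu\leq C\kappa(u)=0$ for every $u\in G$. This is impossible, because finitely many of the functionals $\hat u$ separate the points of $V(G)$.

(v)$\Rightarrow$(iii). Suppose that $0<\ep<\kappa(u)$. Given $F$, take $s_i,\phi_i,\lambda_i$ from Lemma \ref{L:separation}, and put $m_F=\sum_i\lambda_i\|\phi_i\|\geq1/\|\hat u\|$. Let $\mu_F$ be the sum of the masses $\lambda_i\|\phi_i\|/m_F$ at the points $(\phi_i/\|\phi_i\|,\sg_{s_i})$. This is a probability measure, and
$$\int|\phi(t)|\rho(t)\,d\mu_F\leq\|\hat u\|\,\om(t)/\ep\qquad(t\in F).$$
The integrands are continuous on the compact space $S\times\cH(\sg)$. Hence any weak$^*$ cluster point of the net $\{\mu_F\}$ violates (v).
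\end{proof}

\section{2-weak amenability}\label{S:2wa}

Taking $\sg=\om$, we obtain our main result.

\begin{thm}\label{T:main}
Let $\om$ be a weight on a locally compact abelian group $G$, and let $n\in\N$. Then the following are equivalent:\\
{\rm (i)} $L^1_\om(G)$ is $2$-weakly amenable;\\
{\rm (ii)} $L^1_\om(G)$ is $2n$-weakly amenable;\\
{\rm (iii)} for every $u\in G$ and $\ep>0$, there is a finitely supported $a\geq0$ with $\|a\|_\om<\ep$ and
$$|\phi(u)|\om(s)\leq\sum_{t\in G}a(t)|\phi(t)|\om(s+t)\qquad(s\in G,\ \phi\in V(G));$$
{\rm (iv)} for every $u\in G$, there is $f\in l^1_\om(G)$ such that $\sum_t|f(t)\phi(t)|\rho(t)=\infty$ for all $\rho\in\cH(\om)$ and all $\phi\in V(G)$ with $\phi(u)\neq0$.

If $G$ is $\sg$-compact, then $f$ can be chosen independently of $u$. If $V(G)$ is finite-dimensional, then condition {\rm (v)} of Theorem \ref{T:even}, with $\sg=\om$, is also equivalent to {\rm (i)}.
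\end{thm}

\begin{proof}
Since $L^1_\om(G)^{**}$ is a submodule of $L^1_\om(G)^{(2n)}$, (ii) implies (i). The other implications are contained in Theorem \ref{T:even}. If $G$ is $\sg$-compact, then $G_1/K$ is countable, in the notation of the proof of Lemma \ref{L:hom}. So there is a sequence $\{u_j\}$ in $G$ on which no non-zero member of $V(G)$ vanishes identically. If $f_j$ satisfies (iv) for $u_j$ and is scaled so that $\|f_j\|_\om\leq2^{-j}$, then $\sum_j|f_j|$ satisfies (iv) for all $u$.
\end{proof}

\begin{cor}\label{C:obstruction}
Let $\om$ be a weight on $G$. Suppose that there are $0\neq\phi\in V(G)$, $\rho\in\cK(\om)$ and $C>0$ such that
\begin{equation}\label{E:single}
|\phi(t)|\rho(t)\leq C\om(t)\qquad(t\in G).
\end{equation}
Then $L^1_\om(G)$ is not $2$-weakly amenable. The converse holds if $\dim V(G)=1$, and in particular if $G$ is $\Z$ or $\R$.
\end{cor}

\begin{proof}
By \eqref{E:domK} and \eqref{E:single}, $\kappa(u)\geq|\phi(u)|/C$ for all $u$, which gives the first assertion. For the converse, $S=\{\phi,-\phi\}$, and we take for $\rho$ the average of the second coordinate with respect to a measure which violates Theorem \ref{T:even}(v).
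\end{proof}

In the other direction we have a sufficient condition which is easy to test.

\begin{cor}\label{C:sufficient}
Let $\om$ be a weight on a non-compact group $G$, and put
$$\gamma(t)=\liminf_{s\to\infty}\Big(\frac{\om_s(t)}{\om(t)}+\frac{\om_s(-t)}{\om(-t)}\Big).$$
If $\sup_nn\gamma(nu)=\infty$ for every $u\in G$, then $L^1_\om(G)$ is $2$-weakly amenable.
\end{cor}

\begin{proof}
Given $u$, choose $n_k\in\N$ with $n_k\gamma(n_ku)\geq2^k$. Since $\gamma\leq2$, we have $n_k\geq2^{k-1}$. Put
$$f=\sum_{k=1}^\infty2^{-k}\Big(\frac{\delta_{n_ku}}{\om(n_ku)}+\frac{\delta_{-n_ku}}{\om(-n_ku)}\Big)\in l^1_\om(G).$$
For $\phi\in V(G)$ and $\rho\in\cH(\om)$,
$$\sum_tf(t)|\phi(t)|\rho(t)=|\phi(u)|\sum_{k=1}^\infty2^{-k}n_k\Big(\frac{\rho(n_ku)}{\om(n_ku)}+\frac{\rho(-n_ku)}{\om(-n_ku)}\Big).$$
If $\rho$ is the limit of a net $\om_{s_i}$ with $s_i\to\infty$, then each term of the last series is at least $1$. Otherwise $\rho=\om_s$ for some $s$, and $\rho/\om\geq1/(\om(s)\om(-s))$, so the terms are again bounded away from $0$. Hence Theorem \ref{T:main}(iv) holds.
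\end{proof}

\begin{rem}
(i) Corollary \ref{C:sufficient} contains \cite[Theorem 4.1]{Z}. Indeed, $\gamma(t)\geq1/(\om(t)\widehat\om(-t))$, so $(**)$, applied to $t=ku$, gives $\sup_nn\gamma(nu)\geq k/m$ for every $k\in\N$.\\
(ii) Let $\om'$ and $\om''$ be any weights on $G'$ and $G''$. Then $L^1_{\om'\times\om''}(G'\times G'')$ is 2-weakly amenable if and only if both $L^1_{\om'}(G')$ and $L^1_{\om''}(G'')$ are; compare \cite[Remark 6.5]{S}. Indeed, if $a'$ and $a''$ dominate $u'$ and $u''$, then $a'\otimes\delta_0+\delta_0\otimes a''$ dominates $(u',u'')$. Conversely, if $a$ dominates $(u',0)$, then $t'\mapsto\sum_{t''}a(t',t'')\om''(t'')$ dominates $u'$ and has the same norm as $a$.
\end{rem}

\section{The conjecture of Dales and Lau}\label{S:DL}

By Corollary \ref{C:obstruction}, 2-weak amenability fails as soon as the hull contains a function which decays fast enough. Such a function arises from a sparse sequence of peaks of the weight, and the peaks need hardly affect its growth. On $\Z$ they can be inserted by means of the following lemma.

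\begin{lem}\label{L:Z}
Let $\alpha>0$, and let $P\colon\Z\to[1,\infty)$ satisfy $P(s+t)\leq P(s)(1+|t|)^\alpha$ for all $s,t\in\Z$. Then
$$\om(0)=1,\qquad\om(n)=2^\alpha(1+|n|)^\alpha P(n)\quad(n\neq0)$$
defines a weight on $\Z$.
\end{lem}

\begin{proof}
It is enough to consider $|s|\geq|t|\geq1$. Then $1+|s+t|\leq2(1+|s|)$, and so $\om(s+t)\leq4^\alpha(1+|s|)^\alpha P(s)(1+|t|)^\alpha\leq\om(s)\om(t)$.
\end{proof}

\begin{thm}\label{T:counter}
There is a symmetric weight $\om\geq1$ on $\Z$ with $\om(n)=O(\sqrt{|n|\log|n|})$ such that $l^1_\om(\Z)$ is not $2$-weakly amenable.
\end{thm}

\begin{proof}
Define $P\geq1$ by
$$P(n)^2=\max\Big\{1,\ \sup_{j\geq1}\frac{j}{1+\big||n|-2^j\big|}\Big\}.$$
The $j$-th term exceeds $1$ only if $\big||n|-2^j\big|<j$, and then $|n|\geq2^{j-1}$. Hence $P(0)=1$ and $P(n)^2\leq1+\log_2|n|$ for $n\neq0$. Replacing $n$ by $n+t$ multiplies each term by at most $1+|t|$. So Lemma \ref{L:Z}, with $\alpha=1/2$, gives a symmetric weight $\om$ of the stated growth. For fixed $t$ and large $j$ we have $P(2^j+t)^2=j/(1+|t|)$. Therefore $\om_{2^j}$ converges pointwise to $\rho(t)=(1+|t|)^{-1/2}$. Since $|t|\rho(t)\leq\om(t)$, Corollary \ref{C:obstruction} applies.
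\end{proof}

This weight satisfies $(*)$. By Lemma \ref{L:additive}, its algebra has no non-zero continuous point derivation at the augmentation character. So the boundedness of $\widehat\om$ cannot be dropped from the results of \cite{GZ} and \cite[Theorem 6.4]{S}.

We next show that peaks can be inserted on any group and within any unbounded margin. We lower the logarithm of the larger weight by allowing certain steps at a reduced cost. This is akin to the way in which prescribed distance functions are realized by invariant metrics on abelian groups in \cite{CV} and \cite{Do}.

\begin{thm}\label{T:between}
Let $\om_-\leq\om_+$ be weights on $G$. Suppose that $\om_+/\om_-$ is unbounded and that $L^1_{\om_-}(G)$ is not weakly amenable. Then:\\
{\rm (i)} there is a weight $\om$ with $\om_-\leq\om\leq\om_+$ such that $L^1_\om(G)$ is not $2$-weakly amenable;\\
{\rm (ii)} if $\om_-$ and $\om_+$ are symmetric and $\om_+(2t)\geq\om_+(t)$ for all $t$, then $\om$ can be chosen symmetric.
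\end{thm}

\begin{proof}
(i) Put $\ell_\pm=\log\om_\pm$ and $\Delta=\ell_+-\ell_-\geq0$. For $j\geq1$, let $N_j=2^j$ and
$$B_j=\{t\in G\mid\ell_+(t)\leq N_j,\ \ell_+(-t)\leq N_j\}.$$
These sets increase to $G$. Since $\Delta$ is unbounded, we can choose $s_1,s_2,\ldots\in G$ successively so that
\begin{equation}\label{E:choice}
\Delta(s_j)\geq N_j(4+R_j),\quad\text{where } R_1=0 \text{ and } R_j=\max_{i<j}\Delta(s_i) \text{ for } j>1.
\end{equation}

A {\it step of type $0$} is any $x\in G$, with {\it cost} $\ell_+(x)$. A {\it step of type $j\geq1$} is an element $s_j+t$, where $t\in B_j$, with cost
$$\ell_-(s_j)+4N_j-\ell_-(-t).$$
The same element may occur as a step of several types. For a step $x$ of cost $c$, call $c-\ell_-(x)$ its {\it excess} and $\ell_+(x)-c$ its {\it saving}. A step of type $0$ has non-negative excess and zero saving. By the subadditivity of $\ell_\pm$, a step of type $j\geq1$ has excess at least $2N_j$ and saving at most $\Delta(s_j)$.

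Let $\ell(x)$ be the infimum of the total costs of all finite families of steps with sum $x$. Then $\ell$ is subadditive and $\ell_-\leq\ell\leq\ell_+$. In particular, $\ell(0)=0$ and $-\ell_+(-t)\leq\ell(x+t)-\ell(x)\leq\ell_+(t)$, so $\ell$ is continuous. Thus $\om=e^\ell$ is a weight between $\om_-$ and $\om_+$. We claim that
\begin{equation}\label{E:peak}
\ell(s_j)\geq\ell_-(s_j)+4N_j\qquad(j\geq1).
\end{equation}

Suppose that a family of steps has sum $s_j$ and total cost less than $\ell_-(s_j)+4N_j$. Since $\ell_-$ is subadditive, its total excess is less than $4N_j$. Hence it has no step of type greater than $j$, at most one step of type $j$, and fewer than $N_j$ steps of positive type. In particular, its steps of type less than $j$ have total saving at most $N_jR_j$.

If there is a step $s_j+t$ of type $j$, then the remaining steps have sum $-t$, and so they cost at least $\ell_-(-t)$. The total cost is then at least $\ell_-(s_j)+4N_j$, a contradiction. If there is no step of type $j$, then $\ell_+(s_j)$ is at most the total cost plus the total saving. So
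$$\ell_+(s_j)<\ell_-(s_j)+4N_j+N_jR_j,$$
contrary to \eqref{E:choice}. This proves \eqref{E:peak}.

Since $s_j+t$ is itself a step for $t\in B_j$, it follows that
$$\ell(s_j+t)-\ell(s_j)\leq-\ell_-(-t)\qquad(t\in B_j).$$
Hence any cluster point $\rho\in\cH(\om)$ of the sequence $\{\om_{s_j}\}$ satisfies $\rho(t)\leq1/\om_-(-t)$ on $G$. By Proposition \ref{P:converse}, with both weights equal to $\om_-$, there is a non-zero $\phi\in V(G)$ with $|\phi(t)|\leq\om_-(t)\om_-(-t)$. Thus $|\phi|\rho\leq\om_-\leq\om$, and Corollary \ref{C:obstruction} applies.

(ii) We also admit $-(s_j+t)$, for $t\in B_j$, as a step of type $j$, with the same cost as $s_j+t$. Then $\ell$ is symmetric, and the estimates of excess and saving are unchanged. The proof of \eqref{E:peak} has one more case, in which the only step of type $j$ is $-(s_j+t)$. The remaining steps then have sum $2s_j+t$ and cost less than $\ell_-(-t)\leq N_j$. Hence
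$$\ell_+(2s_j)\leq\ell_+(2s_j+t)+N_j<N_j(2+R_j).$$
But $\ell_-\geq0$ by symmetry, so $\ell_+(2s_j)\geq\ell_+(s_j)\geq\Delta(s_j)$. This contradicts \eqref{E:choice}.
\end{proof}

\begin{cor}\label{C:growth}
{\rm (i)} Condition $(*)$ implies $2$-weak amenability for all weights on $G$ if and only if $V(G)=\{0\}$. The same holds if only symmetric weights are considered.\\
{\rm (ii)} Let $G$ be $\Z$ or $\R$, and let $\alpha\geq0$. Then $L^1_\om(G)$ is $2$-weakly amenable for every weight with $\om(t)=O((1+|t|)^\alpha)$ if and only if $\alpha\leq1/2$.
\end{cor}

\begin{proof}
(i) If $V(G)=\{0\}$, then Theorem \ref{T:main}(iii) holds for every weight. If $0\neq\phi\in V(G)$, then $\om_-=(1+|\phi|)^{1/2}$ gives an algebra which is not weakly amenable, by Zhang's theorem. Apply Theorem \ref{T:between}(ii) with $\om_+=(1+|\phi|)^{3/4}$. The resulting weight satisfies $(*)$.

(ii) For $\alpha>1/2$, apply Theorem \ref{T:between} to $(1+|t|)^{1/2}$ and $(1+|t|)^\alpha$. Now suppose that $\om(t)\leq C(1+|t|)^{1/2}$. If $L^1_\om(G)$ is weakly amenable, there is nothing to prove. Otherwise $\om(t)\om(-t)\geq c|t|$ for some $c>0$, and so $\om(t)(1+|t|)^{-1/2}$ is bounded above and away from $0$. Thus $L^1_\om(G)$ is, up to an equivalent norm, the Beurling algebra of the weight $(1+|t|)^{1/2}$. For that weight $\gamma(t)=2(1+|t|)^{-1/2}$, and Corollary \ref{C:sufficient} applies.
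\end{proof}

\section{Weights on compactly generated groups}\label{S:cg}

Let $G=\R^k\times\Z^m\times T$, where $T$ is compact and $d=k+m\geq1$. Every non-compact, compactly generated abelian group has this form. For $t\in G$ and $\theta\in\R^d$, we define $|t|$ and $\la\theta,t\ra$ by projecting $t$ onto $\R^k\times\Z^m\subseteq\R^d$ and using the Euclidean structure. The members of $V(G)$ are the maps $\la\theta,\cdot\ra$.

By a {\it radial weight} we mean $\om(t)=w(|t|)$, where $w\colon[0,\infty)\to[1,\infty)$ is continuous, non-decreasing and submultiplicative, with $w(0)=1$. Its {\it exponent} is
$$c=\lim_{r\to\infty}\frac{\log w(r)}{r}=\inf_{r>0}\frac{\log w(r)}r.$$
Thus $w(r)=e^{cr}v(r)$, where $v\geq1$ and $v(r)=O(e^{\eta r})$ for every $\eta>0$.

\begin{lem}\label{L:characters}
Let $\om$ be a radial weight of exponent $c$. Then $e^{c\la\theta,\cdot\ra}\in\cK(\om)$ for every unit vector $\theta\in\R^d$.
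\end{lem}

\begin{proof}
Put $q(s)=|s|-\la\theta,s\ra\geq0$ and, for $\ep\geq0$,
$$h_\ep(s)=e^{-(c+\ep)|s|-q(s)},\qquad Z_\ep=\int_Gh_\ep(s)\om(s)\,ds.$$
Then $Z_\ep<\infty$ for $\ep>0$. The elements of $G$ whose projection lies within distance $d$ of the ray through $\theta$ form a set of infinite Haar measure, on which $q$ is bounded. Hence $Z_0=\infty$, and $Z_\ep\to\infty$ as $\ep\downarrow0$. On the other hand, for each $\eta>0$ the function $h_0\om$ is integrable over
$$E_\eta=\{s\in G\mid|s|\leq1/\eta\ \text{ or }\ q(s)\geq\eta|s|\}.$$
So the probability measures $d\nu_\ep=Z_\ep^{-1}h_\ep\om\,ds$ satisfy $\nu_\ep(E_\eta)\to0$ as $\ep\downarrow0$.

The average $\rho_\ep=\int\om_s\,d\nu_\ep(s)$ lies in $\cK(\om)$, and a change of variable gives
$$\rho_\ep(t)=\int_G\frac{h_\ep(s-t)}{h_\ep(s)}\,d\nu_\ep(s)=\int_Ge^{(c+\ep+1)(|s|-|s-t|)-\la\theta,t\ra}\,d\nu_\ep(s).$$
For fixed $t$, the quantity $|s|-|s-t|$ is bounded, and it is uniformly close to $\la\theta,t\ra$ off $E_\eta$ when $\eta$ is small. Therefore $\rho_\ep(t)\to e^{c\la\theta,t\ra}$.
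\end{proof}

\begin{thm}\label{T:radial}
Let $\om(t)=e^{c|t|}v(|t|)$ be a radial weight of exponent $c$ on $G$. Then:\\
{\rm (i)} if $c=0$, then $L^1_\om(G)$ is $2$-weakly amenable if and only if $\liminf_{r\to\infty}v(r)/r=0$;\\
{\rm (ii)} the same criterion holds if $c>0$, $d=1$, and $v$ is non-decreasing;\\
{\rm (iii)} if $c>0$ and $d\geq2$, then $L^1_\om(G)$ is not $2$-weakly amenable.\\
In particular, for $c>0$ the weight $e^{c|t|}$ gives a $2$-weakly amenable algebra if and only if $d=1$.
\end{thm}

\begin{proof}
We prove (i) and (ii) together. If the lower limit is positive, then $r\leq Cv(r)$ for some $C$ and all $r\geq0$. So $|\la\theta,t\ra|e^{c\la\theta,t\ra}\leq C\om(t)$ for any unit vector $\theta$. By Lemma \ref{L:characters} and Corollary \ref{C:obstruction}, $L^1_\om(G)$ is not 2-weakly amenable.

Conversely, suppose that the lower limit is $0$. The larger of $|s+t|$ and $|s-t|$ is at least $|s|$, and it equals $|s|+|t|$ when $d=1$. In both cases $v$ is non-decreasing, and so
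$$\om_s(t)+\om_s(-t)\geq e^{c|t|}\qquad(s,t\in G).$$
Hence $n\gamma(nu)\geq n/v(n|u|)$. The right side is clearly unbounded in $n$ if $|u|=0$. If $|u|>0$, it is at least $\lfloor r/|u|\rfloor/v(r)$ for $n=\lfloor r/|u|\rfloor$, so it is again unbounded. Thus Corollary \ref{C:sufficient} applies.

(iii) For $0\leq x\leq2\pi$, let $\theta(x)=(\cos x,\sin x,0,\dots,0)$, and put
$$\phi_x=\la\theta'(x),\cdot\ra,\qquad\rho_x=e^{c\la\theta(x),\cdot\ra}.$$
By Lemma \ref{L:characters}, $x\mapsto(\phi_x,\rho_x)$ is a continuous map into $S\times\cK(\om)$. Let $r\leq|t|$ be the length of the projection of $t$ onto the first two coordinates. Then
$$\int_0^{2\pi}|\phi_x(t)|\rho_x(t)\,dx=\frac1c\int_0^{2\pi}\Big|\frac{d}{dx}e^{c\la\theta(x),t\ra}\Big|\,dx=\frac2c(e^{cr}-e^{-cr})\leq\frac2c\,\om(t).$$
So the image of normalized Lebesgue measure violates Theorem \ref{T:even}(v), in its form for $\cK(\om)$.
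\end{proof}

Part (i) contains \cite[Theorems 7.1(iii) and 7.2]{S}, and part (ii) contains the result of \cite[Theorem 13.3]{DL} for the weight $e^{|n|}$ on $\Z$.

By analogy with weak amenability, one might hope that the failure of 2-weak amenability is always caused by an inequality \eqref{E:single} with $\rho\in\cH(\om)$, that is, by a point mass in Theorem \ref{T:even}(v). We conclude by showing that averaging is needed in each of the two variables. The first example shows that the converse in Corollary \ref{C:obstruction} fails when $\dim V(G)=2$.

\begin{prop}\label{P:plane}
Let $\om(t)=e^{|t|}$ on $\R^2$. Then $L^1_\om(\R^2)$ is not $2$-weakly amenable, but \eqref{E:single} holds for no non-zero $\phi\in V(\R^2)$ and $\rho\in\cK(\om)$.
\end{prop}

\begin{proof}
The first assertion is part of Theorem \ref{T:radial}. Write $\theta(x)=(\cos x,\sin x)$ for $x\in\R/2\pi\Z$. If $s=|s|\theta(x)$, then $\om_s(t)\geq e^{\la\theta(x),t\ra}$. Taking convex combinations and weak$^*$ limits, we find for each $\rho\in\cK(\om)$ a probability measure $\nu$ on the circle with
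$$\rho(t)\geq\int e^{\la\theta(x),t\ra}\,d\nu(x)\qquad(t\in\R^2).$$
Suppose that \eqref{E:single} holds. After a rotation and a rescaling of $\phi$, we may assume that $\phi(t)=t_2$. Putting $t=r\theta(y)$ and integrating over $y$, we get
$$\int\int_0^{2\pi}r|\sin y|\,e^{-r(1-\cos(y-x))}\,dy\,d\nu(x)\leq2\pi C\qquad(r>0).$$
If $\sin x\neq0$, then the part of the inner integral over $|y-x|\leq r^{-1/2}$ tends to infinity with $r$. By Fatou's lemma, $\nu$ is concentrated on $\{0,\pi\}$. Hence $\rho(t)\geq\frac12e^{\pm t_1}$ on $\R^2$ for one choice of sign. At $t=(\pm r^2,r)$ we have $|t|\leq r^2+\frac12$, and so $|\phi(t)|\rho(t)/\om(t)\geq\frac12e^{-1/2}r$. This contradicts \eqref{E:single}.
\end{proof}

The second example shows that, even on $\Z$, the set $\cK(\om)$ cannot be replaced by $\cH(\om)$ in that converse.

\begin{prop}\label{P:convex}
There is a weight $\om$ on $\Z$ such that $l^1_\om(\Z)$ is not $2$-weakly amenable, although $\sup_n|n|\rho(n)/\om(n)=\infty$ for every $\rho\in\cH(\om)$.
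\end{prop}

\begin{proof}
For $\xi\in[1,2]$ and $y\geq0$, put
$$g_\xi(y)=\tfrac18\sup_{k\geq1}\max\{0,\ k-|y-10^k\xi|\}.$$
Each $g_\xi$ is unbounded, is $\frac18$-Lipschitz, and vanishes at $0$. Also $g_\xi(y)$ is continuous in $\xi$, and
\begin{equation}\label{E:mean}
\int_1^2e^{g_\xi(y)}\,d\xi\leq1+\sum_{k=1}^\infty2k\,10^{-k}e^{k/8}=:C\qquad(y\geq0).
\end{equation}
Define $\psi_\xi(n)=(1+|n|)^{-1/4}\exp g_\xi(\log(1+|n|))$. Then $\psi_\xi(n)$ lies between $(1+|n|)^{-1/4}$ and $(1+|n|)^{-1/8}$, and
\begin{equation}\label{E:slow}
\Big|\log\frac{\psi_\xi(n)}{\psi_\xi(n')}\Big|\leq\frac38\Big|\log\frac{1+|n|}{1+|n'|}\Big|\qquad(n,n'\in\Z).
\end{equation}
Let $\{\xi_j\}$ be a dense sequence in $[1,2]$, and put
$$P(n)=\max\Big\{1,\ \sup_{j\geq1}j^{1/8}\psi_{\xi_j}(n-2^j)\Big\}.$$
The $j$-th term exceeds $1$ only if $|n-2^j|<j$. In particular, $P$ is finite and $P(n)=1$ for $n\leq0$. By \eqref{E:slow}, we may apply Lemma \ref{L:Z} with $\alpha=3/4$ to obtain a weight $\om$.

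For fixed $t$ and large $j$, we have $P(2^j+t)=j^{1/8}\psi_{\xi_j}(t)$. Hence every $\psi_\xi$ belongs to $\cH(\om)$. By \eqref{E:mean}, the average $\psi=\int_1^2\psi_\xi\,d\xi\in\cK(\om)$ satisfies $|n|\psi(n)\leq C\om(n)$. So $l^1_\om(\Z)$ is not 2-weakly amenable.

Now let $\rho\in\cH(\om)$ be the limit of a sequence $\om_{s_i}$. After passing to a subsequence, we are in one of three cases. If $s_i$ is a constant $s$, then $\rho\geq1/\om(s)$. If the distance from $s_i$ to $\{2^j\mid j\geq1\}$ tends to infinity, then $\rho=1$ by \eqref{E:slow}. If $s_i=2^{j_i}+r$, with $r$ fixed, $j_i\to\infty$ and $\xi_{j_i}\to\xi$, then $\rho=\psi_\xi(r+\cdot)/\psi_\xi(r)$. In each case $\rho\geq\beta\psi_\xi$ for some $\beta>0$ and some $\xi$, by \eqref{E:slow} and the bound $\psi_\xi\leq1$. For $n\geq1$, this gives
$$\frac{n\rho(-n)}{\om(-n)}\geq\frac{\beta n}{2^{3/4}(1+n)}\exp g_\xi(\log(1+n)),$$
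and the right side is unbounded.
\end{proof}

\end{document}
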